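\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Non-existence of a pull-in voltage]{Non-existence of a pull-in voltage for electrostatically actuated clamped plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic expectation in the theory of microelectromechanical systems is that a single threshold, the pull-in voltage, separates the voltages at which the elastic plate can rest without touching the ground from those at which it cannot. This is shown to be false for clamped plates. For a homogeneous dielectric plate of suitable smooth and simply connected shape, contact-free equilibria disappear and reappear any prescribed number of times as the voltage increases. This happens in the three-dimensional free boundary transmission model with small aspect ratio and in its vanishing aspect ratio limit. It also happens for the stable solutions to $\Delta^2u=\lambda(1-u)^{-2}$. For a plate of given shape, a pull-in voltage exists above every ground profile if and only if the clamped plate Green function is non-negative.
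\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

This paper concerns the set of voltages at which an electrostatically actuated clamped plate has an equilibrium that stays off the ground. We show that this set need not be an interval, so that the device has no pull-in voltage.

We begin with the geometry. Let $D\subset\R^2$ be a bounded smooth domain. A dielectric plate of thickness $d>0$ and relative permittivity $\sigma>1$ is clamped along $\partial D$ at height $H>0$ above a conducting ground plate. The vertical unit of length is chosen such that
\[
H+d/\sigma=1\,.
\]
Let $u$ be the deflection of the plate, counted positively \emph{towards} the ground, so that $u\le H$. The air gap and the plate are the subsets
\[
\Omega_1(u):=\{-H<z<-u(x)\}\,,\qquad \Omega_2(u):=\{-u(x)<z<d-u(x)\}
\]
of $\Omega(u):=\{(x,z)\in D\times\R : -H<z<d-u(x)\}$. Let $\ve>0$ be the aspect ratio of the device, $\nabla_\ve:=(\ve\nabla_x,\partial_z)$, and $\sigma_u:=\mathbf 1_{\Omega_1(u)}+\sigma\mathbf 1_{\Omega_2(u)}$. The electrostatic potential $\psi_u$ is the variational solution to the transmission problem
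\begin{subequations}\label{FB}
\begin{equation}\label{FBa}
\nabla_\ve\cdot(\sigma_u\nabla_\ve\psi_u)=0\quad\text{in }\ \Omega(u)
\end{equation}
which equals $0$ on the ground, $1$ on the upper face of the plate, and $\psi_0(z):=H+\min\{z,z/\sigma\}$ on the lateral wall $\partial D\times(-H,d)$. It exerts the force
\begin{equation}\label{FBb}
\begin{split}
g_\ve(u)(x):={}&(\sigma-1)\big[|E|^2+(\sigma-1)(E\cdot\mathbf n)^2\big](x,-u(x))\\
&+\sigma|E|^2(x,d-u(x))\,,
\end{split}
\end{equation}
where $E:=\nabla_\ve\psi_u|_{\Omega_2(u)}$ and $\mathbf n$ is the unit vector in the direction $(\ve\nabla u,1)$. An equilibrium without contact, or \emph{unzipped state}, is a function $u\in C^2(\bar D)\cap H_0^2(D)$ with
\begin{equation}\label{FBc}
\Delta^2u=\lambda g_\ve(u)\quad\text{in }\ D\,,\qquad \max u<H\,.
\end{equation}
\end{subequations}
The parameter $\lambda>0$ is proportional to the square of the applied voltage, and we simply call it the voltage.

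This model of a microelectromechanical system (MEMS) is due to Lauren\c cot and Walker \cite{LW18}. When $D$ is an interval, they prove in \cite{LW21} that $\psi_u$ is piecewise $H^2$ even in the presence of contact, and they use this in \cite{LW22} to derive the force \eqref{FBb} and to construct equilibria. As $\ve\to0$, problem \eqref{FB} reduces to
\begin{equation}\label{P}
\Delta^2u=\frac{\lambda}{(1-u)^2}\quad\text{in }\ D\,,\qquad u=\partial_\nu u=0\quad\text{on }\ \partial D\,,
\end{equation}
the unzipped states being the solutions with $\max u<H$. The case $H=1$ is the classical fourth-order MEMS equation for a conducting plate. By a solution to \eqref{P} we mean a weak solution $u\in H_0^2(D)\subset C(\bar D)$ with $\max u<1$. It is \emph{stable} if
\[
\int_D|\Delta v|^2\,\rd x>2\lambda\int_D\frac{v^2}{(1-u)^3}\,\rd x\,,\qquad v\in H_0^2(D)\setminus\{0\}\,,
\]
and \emph{semistable} if the non-strict inequality holds.

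\medskip

The main purpose of these models is to describe the pull-in instability. One expects a threshold voltage below which there is a stable unzipped state and above which there is no unzipped state, see \cite{EGG,LW17} for surveys. When $\Delta^2$ is replaced by $-\Delta$ in \eqref{P}, the threshold exists on every domain, see \cite{GG} for $H=1$ and \cite{LW17b} for the constrained model. For \eqref{P} itself it is known on balls \cite{CdOG,CEGM,LW14}. These results rest on a comparison principle, which for clamped balls is Boggio's theorem \cite{Bo}. On general domains, solutions for small voltages are constructed in \cite{LY}, and in \cite{LW16} for the free boundary problem with a conducting plate. The Green function of a clamped plate may change sign \cite{Du,Ga,CD}, and to our knowledge it has remained open whether the threshold survives this loss of positivity. Our first result shows that it does not.

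\begin{theorem}\label{Thm1}
There is $H_*\in(0,1)$ with the following property. Given $H\in(H_*,1)$ and $k\ge1$, there are a bounded simply connected domain $D\subset\R^2$ with analytic boundary and voltages $0<\lambda_1<\lambda_2<\dots<\lambda_{2k+1}$ such that:
\begin{itemize}
\item[(a)] If $j$ is odd, then \eqref{P} with $\lambda=\lambda_j$ has a stable solution $u_j$ with $\max u_j<H$.
\item[(b)] If $j$ is even, then \eqref{P} with $\lambda=\lambda_j$ has no solution with $\max u\le H$, and it has no semistable solution at all.
\end{itemize}
\end{theorem}

The number $H_*$ is the maximum of the extremal solution on a disc. Thus $H>H_*$ just says that the dielectric is thin enough for a circular plate to become unstable before it reaches the ground. The last assertion in (b) does not involve $H$, so the expected picture also fails for the classical equation.

The phenomenon is not an artifact of the vanishing aspect ratio limit.

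\begin{theorem}\label{Thm2}
Let $H$, $D$, $\lambda_j$, and $u_j$ be as in Theorem~\ref{Thm1}, and let $\sigma>1$ and $d=\sigma(1-H)$. For all sufficiently small $\ve>0$, the free boundary transmission problem \eqref{FB} with $\lambda=\lambda_j$ has an unzipped state if $j$ is odd and has none if $j$ is even. For odd $j$, these states can be chosen to converge to $u_j$ in $C^2(\bar D)$ as $\ve\to0$.
\end{theorem}

No bound, symmetry, or stability is assumed in the non-existence statement. Theorem~\ref{Thm1} also has a dynamical consequence: at some voltage every motion hits the ground, while at a higher voltage an open set of motions never does.

\begin{corollary}\label{Cor}
In the situation of Theorem~\ref{Thm1}, let $\gamma\ge0$ and consider finite energy solutions to
\[
\gamma\partial_t^2u+\partial_tu+\Delta^2u=\lambda_j(1-u)^{-2}
\]
with clamped boundary conditions and $\max u(0)<H$. If $j$ is even, then every solution reaches the value $H$ in finite time. If $j$ is odd, then the solutions with initial data close to the rest state $u_j$ in the energy norm are global and never reach $H$.
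\end{corollary}

The classical equation is often studied with a permittivity profile $a$, see \cite{EGG,GG}. In that setting all solutions can be excluded, however close to the singularity they are.

\begin{theorem}\label{Thm3}
Given $k\ge1$, there are a bounded simply connected domain $D\subset\R^2$ with analytic boundary, $a\in C_c^\infty(D,[0,1])$, and $0<\lambda_1<\dots<\lambda_{2k+1}$ such that the clamped problem $\Delta^2u=\lambda_ja(1-u)^{-2}$ has a stable solution for odd $j$ and no solution for even $j$.
\end{theorem}

Finally, we fix the shape of the plate and allow the ground to be curved. With $d_0:=d/\sigma$ and a positive gap function $H\in C^\infty(\bar D)$, the reduced model reads
\begin{equation}\label{PH}
\Delta^2u=\frac{\lambda}{(H(x)+d_0-u)^2}\ \text{ in } D\,,\qquad u\in H_0^2(D)\,,\qquad u<H\ \text{ in }\bar D\,.
\end{equation}
Here the comparison principle turns out to be necessary as well as sufficient.

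\begin{theorem}\label{Thm4}
Let $D\subset\R^2$ be any bounded domain and $d_0>0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The Green function of $\Delta^2$ on $H_0^2(D)$ is non-negative.
\item[(ii)] For every positive $H\in C^\infty(\bar D)$, the voltages for which \eqref{PH} has a solution form an interval.
\end{itemize}
If \textup{(i)} fails, then for each $m>1$ there are $H$ and $\lambda'>0$ such that \eqref{PH} has no solution for $\lambda\in[\lambda',m\lambda']$ and has a stable solution for some $\lambda>m\lambda'$.
\end{theorem}

Statement (i) holds for discs \cite{Bo}. It fails for all rectangles \cite{CD} and for sufficiently eccentric ellipses \cite{Ga}.

\begin{remark}
The domains in Theorem~\ref{Thm1} are not convex and the voltages $\lambda_j$ are close to one another. For even $j$ we do not exclude unstable solutions to \eqref{P} with $H<\max u<1$, which violate the constraint of the dielectric model. Our results say nothing about beams, that is, about the case where $D$ is an interval.
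\end{remark}

The idea behind Theorem~\ref{Thm1} can be seen in the system
\[
y^2=s^2\,,\qquad (z^+)^2+4y=s^2+\tfrac{15}{4}\,,\qquad (z^-)^2-4y=s^2+\tfrac{15}{4}\,,
\]
which for $s\ge0$ has a real solution if and only if $|s-2|\ge1/2$. Each equation is the normal form of a plate near its fold, and $-s^2$ plays the role of the voltage. The first plate drives the other two with opposite signs and feels no reaction. For intermediate $s$, either of its two equilibria makes one of the other plates collapse.

To realize this mechanism by the shape of a single homogeneous plate, we join discs through small apertures, in the tradition of the dumbbell domains used for second-order equations \cite{Da}. In Section~\ref{sec.G} we find that an aperture acts as a lever whose strength is determined by the bending moments on its two sides, the proof being given in Appendix~\ref{sec.app}. In Section~\ref{sec.L} we build a plate whose critical mode has boundary moments of both signs, so that couplings of both signs become available. In Section~\ref{sec.N} we assemble copies of this plate into a tree, in which a long chain plays the role of the driving plate. This gives Theorems~\ref{Thm1} and~\ref{Thm3} and Corollary~\ref{Cor}. Theorem~\ref{Thm2} requires a bound on all unzipped states of \eqref{FB} which is uniform in $\ve$, and is proved in Section~\ref{sec.T}. Section~\ref{sec.H} contains the proof of Theorem~\ref{Thm4}.

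\medskip

\paragraph{\textbf{Notation}}
The open disc with center $x$ and radius $r$ is $B_r(x)$, and $B:=B_1(0)$. The plates considered below lie in a large disc $U$, and functions in $H_0^2(\Omega)$, $\Omega\subset U$, are extended by zero. We write $\la\cdot,\cdot\ra$ for the scalar product of $L_2(U)$, $\|\cdot\|_p$ for the norm of $L_p(U)$, and $\|\cdot\|$ for the operator norm on $L_2(U)$. The norm of $H_0^2(U)$ is $\|\Delta v\|_2=\|\nabla^2v\|_2$. The letter $c$ denotes positive constants which may change from line to line.

%%%%%%%%%%%%%%%%
\section{Green Operators and Small Apertures}\label{sec.G}
%%%%%%%%%%%%%%%%

To treat Theorems~\ref{Thm1} and~\ref{Thm3} together, we set
\[
f(u):=a\,(1-u)^{-2}
\]
and denote derivatives with respect to $u$ by primes. In the \emph{homogeneous case}, $a\equiv1$. In the \emph{patterned case}, we fix a radial function $a_0\in C_c^\infty(B,[0,1])$ with $a_0=1$ on $B_{1/2}(0)$. We then let $a$ be the translate of $a_0$ on each of the discs of radius one used in the construction, and $a=0$ elsewhere.

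\subsection{Perturbation of Solutions}

For an open set $\Omega\subset U$ and $F\in L_2(U)$, let $G_\Omega F\in H_0^2(\Omega)$ be the weak solution to $\Delta^2v=F$ in $\Omega$. A \emph{solution on $\Omega$} at voltage $\lambda$ is a function $u\in C(\bar U)$ with $\max u<1$ and
\begin{equation}\label{fix}
u=\lambda G_\Omega f(u)\,.
\end{equation}
It is stable (respectively semistable) if and only if the compact symmetric operator
\begin{equation}\label{T}
T:=V^{1/2}G_\Omega V^{1/2}\,,\qquad V:=\lambda f'(u)\,,
\end{equation}
satisfies $\|T\|<1$ (respectively $\|T\|\le1$). The map $\varphi\mapsto V^{1/2}\varphi$ is a bijection from $\ker(I-G_\Omega V)$ onto $\ker(I-T)$.

Note that $G_\Omega=\iota P_\Omega\iota^*$, where $\iota:H_0^2(U)\to L_2(U)$ is the compact embedding and $P_\Omega$ is the orthogonal projection onto $H_0^2(\Omega)$. Together with Agmon's inequality $\|v\|_\infty^2\le c\|v\|_2\|\Delta v\|_2$, this gives, for $\Omega\subset\Omega'$ and $R:=G_{\Omega'}-G_\Omega$,
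\begin{equation}\label{R}
\|\Delta RF\|_2^2=\la F,RF\ra\,,\qquad \|RF\|_\infty\le c\|R\|^{3/4}\|F\|_2\,.
\end{equation}
We write $\Omega_n\to\Omega$ if $\|G_{\Omega_n}-G_\Omega\|\to0$. By Agmon's inequality, the operators then also converge in $\mathcal L(L_2(U),C(\bar U))$. Since $\iota$ is compact, $\Omega_n\to\Omega$ whenever $P_{\Omega_n}\to P_\Omega$ strongly. This is the case if $\Omega_n$ increases to $\Omega$. It is also the case if $\Omega$ is a Lipschitz domain and $\Omega_n\supset\Omega$ decreases with $\bigcap_n\Omega_n\subset\bar\Omega$.

\begin{lemma}\label{L.rob}
Let $\Omega_n\to\Omega$, $\lambda_n\to\lambda$, and $\theta<1$.
\begin{itemize}
\item[(a)] If $u_n\le\theta$ are solutions on $\Omega_n$ at $\lambda_n$, then a subsequence converges uniformly to a solution $u\le\theta$ on $\Omega$ at $\lambda$.
\item[(b)] A stable solution on $\Omega$ at $\lambda$ is the uniform limit of stable solutions on $\Omega_n$ at $\lambda_n$.
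\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $0\le f(u_n)\le(1-\theta)^{-2}$. Hence $(u_n)$ is bounded in $H_0^2(U)$ and relatively compact in $C(\bar U)$, and we may pass to the limit in \eqref{fix}. In (b), $I-G_\Omega V$ is invertible on $C(\bar U)$. The implicit function theorem applies to \eqref{fix} with $\lambda$ and the operator as parameters, and $\|T\|$ varies continuously.
\end{proof}

The next estimate follows the classical argument of Crandall and Rabinowitz \cite{CR}.

\begin{lemma}\label{L.semi}
Given $\bar\lambda>0$, there is $\theta_0=\theta_0(U,\bar\lambda)<1$ with the following property. Let $u$ be a semistable solution on an open set $\Omega\subset U$ at $\lambda\in(0,\bar\lambda]$, and assume that $a=1$ on $U\cap B_{1/2}(x_0)$ for a maximum point $x_0$ of $u$. Then $u\le\theta_0$.
\end{lemma}

\begin{proof}
Testing the equation and the stability inequality with $u$ gives
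\[
\int_U a\,u(3u-1)(1-u)^{-3}\,\rd x\le0\,.
\]
The integrand is bounded from below by an absolute constant, and it is at least $a(1-u)^{-3}/4$ where $u\ge1/2$. Hence $\int_Ua(1-u)^{-3}\,\rd x\le c$, and then $\|\Delta u\|_2^2=\lambda\la f(u),u\ra\le c$. Since $H_0^2(U)$ embeds in $C^{3/4}(\bar U)$,
\[
\int_{U\cap B_{1/2}(x_0)}\big(1-u(x_0)+c|x-x_0|^{3/4}\big)^{-3}\,\rd x\le c\,.
\]
As $9/4>2$, this keeps $u(x_0)$ away from $1$.
\end{proof}

\subsection{Opening an Aperture}

We call $q\in U$ a \emph{port} of $\Omega$ if, in a neighborhood of $q$, the set $\Omega$ coincides with the union of two open discs $B^+$ and $B^-$ which are externally tangent at $q$. By local elliptic regularity, the restrictions of $w=G_\Omega F$ to $B^\pm$ are of class $H^4$ near $q$, with norms bounded by $c\|F\|_2$. The jump of the bending moment at $q$ thus defines an element $m_q\in L_2(U)$ through
\begin{equation}\label{mq}
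\la m_q,F\ra=\Delta(w|_{B^+})(q)-\Delta(w|_{B^-})(q)\,.
\end{equation}

\begin{proposition}\label{P.ap}
There is an absolute constant $c_*>0$ with the following property. Let $\mathcal Q$ be a finite set of ports of $\Omega$. For $\rho=(\rho_q)_{q\in\mathcal Q}$ with $\rho_q>0$, set $\Omega_\rho:=\Omega\cup\bigcup_{q}B_{\rho_q}(q)$. Then
\[
\Big\|G_{\Omega_\rho}-G_\Omega-c_*\sum_{q\in\mathcal Q}\rho_q^2\,\la m_q,\cdot\ra\,m_q\Big\|=o(|\rho|^2)\quad\text{as }\ \rho\to0\,.
\]
\end{proposition}

The proof is postponed to Appendix~\ref{sec.app}.

%%%%%%%%%%%%%%%%
\section{A Plate with a Reversed Bending Moment}\label{sec.L}
%%%%%%%%%%%%%%%%

\subsection{Discs}

By Boggio's formula \cite{Bo}, see also \cite[Section~2.6]{GGS}, the Green function of $B$ is positive and, for $q\in\partial B$,
\begin{equation}\label{K}
\Delta(G_BF)(q)=\int_BK_B(q,y)F(y)\,\rd y\,,\qquad K_B(q,y):=\frac{(1-|y|^2)^2}{4\pi|q-y|^2}\,.
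\end{equation}
In particular, $\Delta_yK_B(q,q')=2/(\pi|q-q'|^2)>0$ for $q'\in\partial B\setminus\{q\}$. The kernel $K_S$ of any other disc $S$ is obtained by scaling. The following lemma is essentially known \cite{CdOG,CEGM}, and we include the short proof.

\begin{lemma}\label{L.disc}
There are $\lambda_*>0$ and a radial semistable solution $u_*$ on $B$ at $\lambda_*$ such that, with $V_*:=\lambda_*f'(u_*)$, the kernel of $I-G_BV_*$ is spanned by a function $\varphi_*$ which is positive in $B$. Both $\Delta u_*$ and $\Delta\varphi_*$ are positive on $\partial B$.

Moreover, if $p$ is a finite measure on $B$ such that $u:=G_Bp$ satisfies $u\le1$ and $p\ge\lambda_*f(u)$, then $u=u_*$. In particular, $u_*$ is the only solution on $B$ at $\lambda_*$.
\end{lemma}

\begin{proof}
Let $u$ be a radial solution. Then $\Delta u$ is a non-decreasing function of $r=|x|$, and $r\partial_ru=\int_0^rs\Delta u\,\rd s$ vanishes at $r=1$. Hence $u$ is non-increasing and non-negative.

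Let $\lambda_*$ be the supremum of the voltages admitting a stable radial solution. It is positive by the implicit function theorem and finite because $V\ge2\lambda a$. By Lemmas~\ref{L.semi} and~\ref{L.rob}~(a), there is a radial semistable solution $u_*$ at $\lambda_*$. It is not stable, since otherwise it could be continued to larger voltages. Thus $1$ is the largest eigenvalue of the operator \eqref{T}. The kernel of this operator is positive on $(B\cap\{a>0\})^2$, so the eigenvalue is simple with a non-negative eigenfunction. This yields $\varphi_*>0$, and the boundary moments are positive by \eqref{K}.

For the last assertion, $\varphi_*=G_B(V_*\varphi_*)$ gives $\int\varphi_*\,\rd p=\la u,V_*\varphi_*\ra$ and $\lambda_*\la\varphi_*,f(u_*)\ra=\la u_*,V_*\varphi_*\ra$. Subtracting,
\[
\int_B\varphi_*\,\rd\big(p-\lambda_*f(u)\big)+\lambda_*\big\la\varphi_*,f(u)-f(u_*)-f'(u_*)(u-u_*)\big\ra=0\,.
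\]
Both terms are non-negative and therefore vanish. By strict convexity, $u=u_*$ where $a>0$. Hence $p=\lambda_*f(u_*)$ and $u=u_*$.
\end{proof}

We define $H_*$ to be $\max u_*$ in the homogeneous case.

For the rest of this section we fix $\theta\in(\max u_*,1)$. On a disc $S$ of radius $r$, the operator $G_S$ has norm at most $r^4/64$ in $L_\infty(S)$ and in $L_2(S)$, and $\Delta G_S1=r^2/8$ on $\partial S$. By the contraction principle we may therefore fix $r\in(0,1/10]$ so small that, for $\lambda\le2\lambda_*$, there is exactly one solution $u\le\theta$ on $S$, and that it satisfies
\begin{equation}\label{small}
\max u<\max u_*\,,\qquad \frac{r^4}{64}\|\lambda f'(u)\|_\infty\le\frac14\,,\qquad \Delta u|_{\partial S}\le\frac12\Delta u_*|_{\partial B}\,.
\end{equation}
In particular, this solution is stable.

\subsection{A Disc with a Satellite}

Let
\[
S:=B_r((1+r,0))\,,\qquad q_0:=(1,0)\,,\qquad L_\rho:=B\cup S\cup B_\rho(q_0)\,.
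\]
We distinguish five boundary points of $L_\rho$: the \emph{tip} $(1+2r,0)$, the three \emph{poles} $(-1,0)$ and $(0,\pm1)$, and the \emph{tuning point} $(1,1)/\sqrt2$. Let $\hat u$ be the unique solution on $B\cup S$ at $\lambda_*$ with $\hat u\le\theta$.

\begin{proposition}\label{P.lobe}
For small $\rho>0$ there are $\lambda_\rho>0$ and $u_\rho,\varphi_\rho\in H_0^2(L_\rho)$, with $(\lambda_\rho,u_\rho,\varphi_\rho)\to(\lambda_*,\hat u,\varphi_*)$ uniformly as $\rho\to0$, such that:
\begin{itemize}
\item[(a)] $u_\rho$ is a semistable solution on $L_\rho$ at $\lambda_\rho$, and $\varphi_\rho$ spans the kernel of $I-G_{L_\rho}V_\rho$, where $V_\rho:=\lambda_\rho f'(u_\rho)$.
\item[(b)] There is no other solution $u\le\theta$ on $L_\rho$ at $\lambda_\rho$.
\item[(c)] At the poles and at the tuning point, $\Delta\varphi_\rho\to\Delta\varphi_*>0$ and $\Delta u_\rho\to\Delta u_*$. At the tip, $\Delta\varphi_\rho<0$.
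\end{itemize}
\end{proposition}

\begin{proof}
(a) By Proposition~\ref{P.ap}, $L_\rho\to B\cup S$. Set $\hat V:=\lambda_*f'(\hat u)$ and $A:=I-G_{B\cup S}\hat V$. The kernel of $A$ is spanned by $\varphi_*$, and its range is orthogonal to $\omega_*:=\hat V\varphi_*$. As in \cite{MS}, consider the system
\[
u=\lambda Gf(u)\,,\qquad \varphi=\lambda G(f'(u)\varphi)\,,\qquad \la\varphi-\varphi_*,\omega_*\ra=0
\]
for $(\lambda,u,\varphi)\in\R\times C(\bar U)^2$. For $G=G_{B\cup S}$ it is solved by $(\lambda_*,\hat u,\varphi_*)$, and its linearization there is Fredholm of index zero. An element $(\mu,v,\chi)$ of the kernel of the linearization satisfies
\[
Av=\mu Gf(\hat u)\,,\quad A\chi=G\big(\mu f'(\hat u)\varphi_*+\lambda_*f''(\hat u)v\varphi_*\big)\,,\quad\la\chi,\omega_*\ra=0\,.
\]
Pairing the first equation with $\omega_*$ gives $\mu\la f(\hat u),\varphi_*\ra=0$, so $\mu=0$ and $v\in\R\varphi_*$. Pairing the second one with $\omega_*$ gives $v=0$, because $\la f''(\hat u),\varphi_*^3\ra>0$. Then $\chi=0$. The implicit function theorem now provides $(\lambda_\rho,u_\rho,\varphi_\rho)$ for $G=G_{L_\rho}$.

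The corresponding operators \eqref{T} have the eigenvalue $1$, and they converge in norm to an operator whose largest eigenvalue is $1$ and is simple. Hence $1$ is their largest eigenvalue and is simple.

(b) Suppose that there are other solutions $\tilde u_\rho\le\theta$ along a sequence $\rho\to0$. By Lemma~\ref{L.rob}~(a), $\tilde u_\rho\to\hat u$. The function $v_\rho:=(\tilde u_\rho-u_\rho)/\|\tilde u_\rho-u_\rho\|_\infty$ satisfies $Av_\rho\to0$ uniformly, so a subsequence converges uniformly to a non-zero multiple of $\varphi_*$. Pairing the equations for $\tilde u_\rho$ and $u_\rho$ with $V_\rho\varphi_\rho$ gives
\[
\big\la\varphi_\rho,f(\tilde u_\rho)-f(u_\rho)-f'(u_\rho)(\tilde u_\rho-u_\rho)\big\ra=0\,.
\]
Dividing by $\|\tilde u_\rho-u_\rho\|_\infty^2$ and passing to the limit, we obtain $\la f''(\hat u),\varphi_*^3\ra=0$, a contradiction.

(c) The convergences follow from local $H^4$-estimates at the boundary. For the tip, take $B^+=B$ and $B^-=S$ in \eqref{mq}. Then $m_{q_0}=-K_S(q_0,\cdot)$ on $S$ and $\la m_{q_0},\omega_*\ra=\Delta(\varphi_*|_B)(q_0)=:\ell>0$. Set $\chi_\rho:=-\varphi_\rho/(c_*\ell\rho^2)$. Applying Proposition~\ref{P.ap} to $\varphi_\rho=G_{L_\rho}(V_\rho\varphi_\rho)$ and restricting to $S$, we find
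\[
\chi_\rho=G_S(V_\rho\chi_\rho)+K_S(q_0,\cdot)+o(1)\quad\text{in }\ L_2(S)\,.
\]
By \eqref{small}, $\chi_\rho$ converges in $L_2(S)$ to the solution $\chi$ to $\chi=G_S(\hat V\chi)+K_S(q_0,\cdot)$, and the Neumann series shows that $\chi\ge0$. Consequently, $\Delta\chi\ge\Delta_yK_S(q_0,\cdot)>0$ at the tip. Near the tip, $\chi_\rho$ is clamped and solves $\Delta^2\chi_\rho=V_\rho\chi_\rho$. It therefore converges to $\chi$ in $H^4$, hence in $C^2$, up to the boundary there.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Networks of Plates}\label{sec.N}
%%%%%%%%%%%%%%%%

The aim of this section is the following result, which holds in both the homogeneous and the patterned case.

\begin{proposition}\label{P.main}
Given $k\ge1$, there is a disc $U$ depending only on $k$ with the following property. Let $\max u_*<\theta_1\le\theta<1$. There is a finite union $\Omega_*\subset U$ of disjoint open discs of radii $1$ and $r$ such that, for every $\eta>0$ and every compact set $\mathcal K\subset\Omega_*$, one can find
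\begin{itemize}
\item a simply connected domain $D$ with analytic boundary, $\mathcal K\subset D\subset U$, and $\|G_D-G_{\Omega_*}\|<\eta$,
\item voltages $0<\lambda_1<\dots<\lambda_{2k+1}$ in $(\lambda_*-\eta,\lambda_*+\eta)$,
\end{itemize}
such that there is a stable solution on $D$ at $\lambda_j$ with $\max u<\theta_1$ if $j$ is odd, and no solution with $u\le\theta$ if $j$ is even.
\end{proposition}

\subsection{A Quadratic System}

Let $n\ge k$, and let $\mathsf L$ be the symmetric matrix defined by $\mathsf Ly\cdot y=\sum_{i=1}^{n-1}(y_{i+1}-y_i)^2$. For $K>0$ and $s\in\{1,\dots,2k+1\}$, consider the following equations for $y\in\R^n$ and $z^\pm\in\R^k$:
\begin{subequations}\label{Q}
\begin{align}
y_i^2-K(\mathsf Ly)_i+4i(z_i^+-z_i^-)\mathbf 1_{\{i\le k\}}&=s^2\,, &&1\le i\le n\,,\label{Qa}\\
(z_j^\pm)^2\pm4jy_j-4j^2+\tfrac14&=s^2\,, &&1\le j\le k\,.\label{Qb}
\end{align}
\end{subequations}
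With $N:=n+2k$ and $X:=(y,z^+,z^-)\in\R^N$, they take the form
\[
Q_i^s(X):=X_i^2+(MX)_i-b_i-s^2=0\,,\qquad 1\le i\le N\,,
\]
with a symmetric matrix $M$. The non-zero off-diagonal entries of $M$ define a tree. It consists of a chain of $n$ vertices, whose edges carry positive entries, and of two leaves at each of the first $k$ vertices, attached with one positive and one negative entry.

\begin{lemma}\label{L.alg}
One can choose $n$ and $K$ such that \eqref{Q} has no real solution for even $s$ and has, for odd $s$, a solution $X$ at which the Jacobian matrix $2\,\mathrm{diag}(X)+M$ is negative definite.
\end{lemma}

\begin{proof}
We first take $n$ large and then $K$ large.

Adding the two equations \eqref{Qb} shows that $z^\pm$ is bounded in terms of $k$ only. Summing \eqref{Qa} over $i$ then gives
\begin{equation}\label{mean}
\Big|\frac1n\sum_{i=1}^ny_i^2-s^2\Big|\le\frac{c(k)}n\,.
\end{equation}
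For fixed $n$, the vector $y$ is thus bounded independently of $K$. By \eqref{Qa}, $\mathsf Ly=O(1/K)$, so the $y_i$ differ from one another by $O(1/K)$. If $s=2j$, then \eqref{Qb} implies $|y_j|\le s-1/(16j)$. This contradicts \eqref{mean} for large $n$ and $K$.

Now let $s$ be odd. Consider first \eqref{Qb} with all $y_j$ equal to $Y\in\R$, together with the mean of \eqref{Qa},
\[
Y^2+\frac1n\sum_{j=1}^k4j(z_j^+-z_j^-)=s^2\,.
\]
For $1/n=0$, this system has the non-degenerate solution $Y=-s$, $z_j^\pm=-\sqrt{(s\pm2j)^2-1/4}$, which persists for large $n$. At this solution the quadratic form
\begin{equation}\label{form}
(t,\zeta^+,\zeta^-)\mapsto2nYt^2+2\sum_{j,\pm}z_j^\pm(\zeta_j^\pm)^2+8t\sum_jj(\zeta_j^+-\zeta_j^-)
\end{equation}
is negative definite for large $n$. Fix such an $n$ and write $y=Y\mathbf 1+y'/K$ with $y'\perp\mathbf 1:=(1,\dots,1)$. For $1/K=0$, system \eqref{Q} consists of the system just solved and of an equation prescribing $\mathsf Ly'\in\mathbf 1^\perp$. Since $\mathsf L$ is invertible on $\mathbf 1^\perp$, it has a non-degenerate solution, which persists for large $K$.

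The Jacobian matrix of \eqref{Q} at this solution is the sum of $-K(\mathsf L\oplus0)$ and of a matrix which converges as $K\to\infty$. On the kernel of the non-negative matrix $\mathsf L\oplus0$, the quadratic form of the limit is \eqref{form}. Hence the Jacobian matrix is negative definite for large $K$.
\end{proof}

\subsection{Realization by a Plate}

\begin{proof}[Proof of Proposition~\ref{P.main}]
Fix $n$ and $K$ as in Lemma~\ref{L.alg}, set $U:=B_{3n+10}(0)$, and choose $r$ as in \eqref{small}.

\smallskip
\noindent\textit{Step~1: The Uncoupled Configuration.}
Fix a small $\rho$ in Proposition~\ref{P.lobe}, and set $L:=L_\rho$ and $\lambda_0:=\lambda_\rho$. We may assume that $\max u_\rho<\theta_1$ and that $\Delta u_\rho>\frac12\Delta u_*$ at the tuning point. We place congruent copies $L_1,\dots,L_N$ of $L$ in the plane, one for each vertex of the tree. By the center of a copy we mean that of its unit disc.
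\begin{itemize}
\item The copy for $y_i$ is centered at $((2+2r)i,0)$ and its tip points to the right. For $i<n$, this tip touches a pole of the next copy.
\item The copy for $z_j^+$ is centered at $((2+2r)j,2+2r)$ and its tip points downwards. This tip touches a pole of the copy for $y_j$.
\item The copy for $z_j^-$ is centered at $((2+2r)j,-2)$ and its tip points downwards. One of its poles touches a pole of the copy for $y_j$.
\end{itemize}
We add $N$ discs $S_i$ of radius $r$, where $S_i$ is externally tangent to $L_i$ at its tuning point $q_i$. Since $r\le1/10$, the closure of $S_i$ lies in the interior of the axis-parallel square circumscribed about the unit disc of $L_i$. The $2N$ sets are thus disjoint, and their closures meet only at the points listed. Let $\Omega_0$ be their union. Its ports are the points $q_i$ and one point for each edge of the tree. Let $\Omega_*$ be the set obtained by using $B\cup S$ instead of $L$. It does not depend on $\rho$, and $\Omega_0\to\Omega_*$ and $\lambda_0\to\lambda_*$ as $\rho\to0$.

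By Proposition~\ref{P.lobe} and \eqref{small}, there is exactly one solution $u_0\le\theta$ on $\Omega_0$ at $\lambda_0$. It is semistable and $\max u_0<\theta_1$. Write $f_0,f_0',f_0''$ for $f(u_0),f'(u_0),f''(u_0)$, and set
\[
G_0:=G_{\Omega_0}\,,\qquad p_0:=\lambda_0f_0\,,\qquad V_0:=\lambda_0f_0'\,,\qquad A:=I-G_0V_0\,.
\]
The kernel of $A$ is spanned by the copies $\varphi_i\in H_0^2(L_i)$ of $\varphi_\rho$. We multiply them by a common positive factor so that $\omega_i:=V_0\varphi_i$ satisfies $\la\varphi_i,\omega_i\ra=1$. Note that $G_0\omega_i=\varphi_i$ and $\varphi_i\varphi_j=0$ for $i\ne j$. The numbers
\[
\alpha:=\la f_0,\varphi_i\ra\,,\qquad\beta:=\tfrac12\lambda_0\la f_0'',\varphi_i^3\ra
\]
do not depend on $i$, and they are positive as $\rho$ is small. With $\Pi v:=v-\sum_i\la v,\omega_i\ra\varphi_i$ we have $\Pi A=A\Pi=A$, and $A$ is invertible on $\Pi L_2(U)$ and on $\Pi C(\bar U)$.

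\smallskip
\noindent\textit{Step~2: The Apertures.}
Given $\delta>0$ and positive numbers $t=(t_q)$, we open an aperture of radius $(\delta t_q/c_*)^{1/2}$ at each port $q$. For small $\delta$, the resulting set $\Omega_{\delta,t}$ is a Lipschitz domain. It is a union of open discs whose intersection graph is a tree, so it is simply connected. By Proposition~\ref{P.ap},
\begin{equation}\label{Rdt}
R_{\delta,t}:=G_{\Omega_{\delta,t}}-G_0=\delta P_t+o(\delta)\,,\qquad P_t:=\sum_qt_q\la m_q,\cdot\ra m_q\,,
\end{equation}
in operator norm, locally uniformly in $t$. For fixed $\delta$, the operator $R_{\delta,t}$ is continuous in $t$. Indeed, it is monotone in $t$ by \eqref{R} and continuous along monotone sequences, as noted before Lemma~\ref{L.rob}.

Let $i\ne j$. If $L_i$ and $L_j$ do not touch, then $\la P_t\omega_i,\omega_j\ra=0$. If they touch at $q$, then \eqref{mq} gives
\[
\la P_t\omega_i,\omega_j\ra=-t_q\,\Delta\varphi_i(q)\,\Delta\varphi_j(q)\,,
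\]
the moments being taken from inside $L_i$ and $L_j$. By Proposition~\ref{P.lobe}~(c), this is positive when a tip touches a pole and negative when two poles touch. These are the signs of $M_{ij}$. We may therefore fix $t_q>0$ for all edges in such a way that
\begin{equation}\label{off}
\la P_t\omega_i,\omega_j\ra=\beta M_{ij}\,,\qquad i\ne j\,.
\end{equation}
From now on, $t=(t_1,\dots,t_N)$ denotes the remaining parameters, which belong to the ports $q_i$. We have $\la P_t\omega_i,p_0\ra=\kappa t_i+\kappa_i$, where $\kappa_i$ does not depend on $t$ and
\[
\kappa:=\Delta\varphi_i(q_i)\big[\Delta(u_0|_{L_i})(q_i)-\Delta(u_0|_{S_i})(q_i)\big]
\]
is positive by \eqref{small}. Taking $\mu_1\in\R$ sufficiently negative, we find $t^0\in(0,\infty)^N$ such that $P:=P_{t^0}$ satisfies $\alpha\mu_1+\la P\omega_i,p_0\ra=0$ for all $i$.

Next we introduce some quantities which do not depend on $\delta$:
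\begin{align*}
w_1&:=A^{-1}\Pi(\mu_1G_0f_0+Pp_0)\,,\\
\gamma_i&:=\la\varphi_i^2,\mu_1f_0'+\lambda_0f_0''w_1\ra\,,\\
\gamma_i'&:=\la\varphi_iw_1,\mu_1f_0'+\tfrac12\lambda_0f_0''w_1\ra+\la P\omega_i,\mu_1f_0+V_0w_1\ra\,.
\end{align*}
Owing to \eqref{off}, there are $X^0,\Gamma\in\R^N$ such that, for all $x\in\R^N$ and all $s$,
\begin{equation}\label{match}
\beta x_i^2+\gamma_ix_i+\sum_j\la P\omega_i,\omega_j\ra x_j+\gamma_i'+\Gamma_i-\beta s^2=\beta Q_i^s(X^0+x)\,.
\end{equation}
Indeed, $X_i^0$ is determined by the coefficient of $x_i$, and then $\Gamma_i$ by the constant term.

By \eqref{Rdt}, the continuous maps $t\mapsto\big(\alpha\mu_1+\delta^{-1}\la R_{\delta,t}\omega_i,p_0\ra-\delta\Gamma_i\big)_i$ converge to $t\mapsto\kappa(t-t^0)$ as $\delta\to0$, uniformly near $t^0$. By Brouwer's theorem they have zeros $t(\delta)\to t^0$. Set $\Omega_\delta:=\Omega_{\delta,t(\delta)}$ and $R:=R_{\delta,t(\delta)}$. In view of \eqref{R}, we have achieved that
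\begin{equation}\label{tuned}
\begin{gathered}
\alpha\delta\mu_1+\la R\omega_i,p_0\ra=\delta^2\Gamma_i\,,\qquad 1\le i\le N\,,\\
\|R-\delta P\|=o(\delta)\,,\qquad\|RF\|_\infty\le c\delta^{3/4}\|F\|_2\,.
\end{gathered}
\end{equation}
The domain $\Omega_\delta$ does not depend on $s$.

\smallskip
\noindent\textit{Step~3: The Reduced Equation.}
Fix $s\in\{1,\dots,2k+1\}$ and consider the voltage
\begin{equation}\label{volt}
\lambda:=\lambda_0+\mu\,,\qquad\mu:=\delta\mu_1-\delta^2s^2\beta/\alpha\,.
\end{equation}
A function $u=u_0+v$ is a solution on $\Omega_\delta$ if and only if
\[
Av=\Psi(v):=G_0\big(\mu f_0+\mathcal N(v)\big)+R\big(p_0+\mu f_0+V_0v+\mathcal N(v)\big)\,,
\]
where, pointwise and for small $\|v\|_\infty$,
\begin{align*}
\mathcal N(v)&:=\lambda f(u_0+v)-\lambda f_0-V_0v\\
&\phantom{:}=\mu f_0'v+\tfrac12\lambda_0f_0''v^2+O\big((|\mu|+|v|)v^2\big)\,.
\end{align*}
Write $v=\sum_i\xi_i\varphi_i+w$ with $w=\Pi v$. In $C(\bar U)$, the local Lipschitz constant of $\Psi$ is $O(\|v\|_\infty+\delta^{3/4})$. For small $\xi$ and $\delta$, the equation $w=A^{-1}\Pi\Psi(v)$ thus has a unique solution $w=w(\xi)$ in a fixed small ball of $\Pi C(\bar U)$. It is continuous in $\xi$ and satisfies $\|w\|_\infty\le c(|\xi|^2+\delta^{3/4})$. Consequently, $\|\mathcal N(v)\|_\infty\le c(|\xi|^2+\delta^{3/2})$. Inserting this bound in the equation for $w$ and using \eqref{tuned}, we obtain
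\begin{equation}\label{v}
\|v\|_\infty\le c(|\xi|+\delta^{3/4})\,,\qquad\Big\|v-\sum_i\xi_i\varphi_i-\delta w_1\Big\|_2=o(\delta+|\xi|)
\end{equation}
as $(\delta,\xi)\to0$. The remaining equations are $\Phi_i(\xi):=\la\omega_i,\Psi(v)\ra=0$, and
\[
\Phi_i(\xi)=\alpha\mu+\la R\omega_i,p_0\ra+\la\varphi_i,\mathcal N(v)\ra+\la R\omega_i,\mu f_0+V_0v+\mathcal N(v)\ra\,.
\]
By \eqref{tuned} and \eqref{volt}, the first two terms add up to $\delta^2(\Gamma_i-\beta s^2)$. By \eqref{tuned} and \eqref{v}, the last two add up to
\[
\beta\xi_i^2+\delta\gamma_i\xi_i+\delta\sum_j\la P\omega_i,\omega_j\ra\xi_j+\delta^2\gamma_i'+o(\delta^2+|\xi|^2)\,.
\]
Recalling \eqref{match}, we conclude that
\begin{equation}\label{red}
\Phi_i(\xi)=\beta\delta^2Q_i^s(X^0+\xi/\delta)+o(\delta^2+|\xi|^2)\,,\qquad 1\le i\le N\,.
\end{equation}

\smallskip
\noindent\textit{Step~4: Non-Existence for Even $s$.}
Suppose that there are solutions $u\le\theta$ on $\Omega_\delta$ at the voltage \eqref{volt} along a sequence $\delta\to0$. By Lemma~\ref{L.rob}~(a) and the uniqueness of $u_0$, they converge uniformly to $u_0$. They thus correspond to zeros $\xi\to0$ of $\Phi$. Summing \eqref{red} over $i$ gives $\beta|\xi|^2\le c(\delta|\xi|+\delta^2)+o(|\xi|^2)$, so $\xi/\delta$ is bounded. Any cluster point $x$ of $\xi/\delta$ satisfies $Q^s(X^0+x)=0$, which contradicts Lemma~\ref{L.alg}.

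\smallskip
\noindent\textit{Step~5: Existence and Stability for Odd $s$.}
Let $X=X^0+x$ be the non-degenerate zero of $Q^s$ from Lemma~\ref{L.alg}. By \eqref{red} and Brouwer's degree, $\Phi$ has a zero $\xi=\delta x+o(\delta)$. The corresponding solution $u$ converges to $u_0$, so $\max u<\theta_1$ for small $\delta$.

Let $T$ and $T_0$ be the operators \eqref{T} for $u$ and $u_0$. The largest eigenvalue of $T_0$ is $1$, it is isolated, and the functions $e_i:=V_0^{1/2}\varphi_i$ form an orthonormal basis of its eigenspace. By \eqref{v}, $h:=V^{1/2}-V_0^{1/2}$ satisfies $\|h\|_\infty=O(\delta^{3/4})$, whence $\|T-T_0\|=O(\delta^{3/4})$. By first-order perturbation theory, $\|T\|-1$ equals the largest eigenvalue of the matrix $\big(\la e_i,(T-T_0)e_j\ra\big)$ up to an error $O(\delta^{3/2})$. Since
\[
2hV_0^{1/2}=V-V_0-h^2=\mu f_0'+\lambda_0f_0''v+O(\delta^{3/2})\,,
\]
we have
\begin{align*}
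\la e_i,(T-T_0)e_j\ra&=\la R\omega_i,\omega_j\ra+\la2hV_0^{1/2},\varphi_i\varphi_j\ra+O(\delta^{3/2})\\
&=\delta\big[\la P\omega_i,\omega_j\ra+(\gamma_i+2\beta x_i)\mathbf 1_{\{i=j\}}\big]+o(\delta)\,.
\end{align*}
Differentiating \eqref{match} shows that the matrix in brackets is $\beta(2\,\mathrm{diag}(X)+M)$, which is negative definite. Hence $\|T\|<1$ for small $\delta$, and $u$ is stable.

\smallskip
\noindent\textit{Step~6: Smoothing.}
Fix a small $\delta$ and let $\lambda_j$ be the voltage \eqref{volt} with $s=2k+2-j$. The images of the discs $B_{1-1/l}(0)$ under a Riemann map from $B$ onto $\Omega_\delta$ are simply connected domains with analytic boundary which increase to $\Omega_\delta$. By Lemma~\ref{L.rob}, the conclusions of Steps~4 and~5 hold on these domains for large $l$. Taking successively $\rho$ small, $\delta$ small, and $l$ large, we also meet the requirements involving $\eta$ and $\mathcal K$.
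\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $a\equiv1$, let $U$ be the disc from Proposition~\ref{P.main}, and let $\theta_0=\theta_0(U,2\lambda_*)$ be given by Lemma~\ref{L.semi}. Apply Proposition~\ref{P.main} with $\theta_1=H$, $\theta=\max\{H,\theta_0\}$, and $\eta<\lambda_*$. Every semistable solution on $D$ at $\lambda_j$ satisfies $u\le\theta_0$, so both parts of (b) follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
As long as $u\le H$, the nonlinearity is bounded and Lipschitz continuous. The solution can thus be continued, and the energy
\[
\mathcal E:=\frac\gamma2\|\partial_tu\|_2^2+\frac12\|\Delta u\|_2^2-\lambda_j\int_D\frac{\rd x}{1-u}
\]
satisfies $\rd\mathcal E/\rd t=-\|\partial_tu\|_2^2$. Suppose that $u\le H$ for all times. Then $u$ is bounded in $H_0^2(D)$ and $\partial_tu\in L_2((0,\infty)\times D)$. A subsequence of the translates $u(l+\cdot)$, $l\in\mathbb N$, therefore converges in $C([0,1],L_2(D))$ to a time-independent function, which solves \eqref{P} and does not exceed $H$. This is impossible for even $j$. For odd $j$, the second variation of $\mathcal E$ at the rest state $u_j$ is coercive. As $\mathcal E$ does not increase, solutions starting close to this state remain close to it.
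\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
Consider the patterned case and fix $\theta_1=\theta\in(\max u_*,1)$. Choose $\zeta\in C_c^\infty(\Omega_*)$ with $\zeta=1$ on $\operatorname{supp}a$, and let $D_l$ be the domain from Proposition~\ref{P.main} for $\mathcal K=\operatorname{supp}\zeta$ and $\eta=1/l$. We claim that $D_l$ has the required property for large $l$.

Otherwise, along a subsequence, there are solutions $u_l$ on $D_l$ with $\max u_l>\theta$ at voltages $\lambda^{(l)}\to\lambda_*$. The load $p_l:=\lambda^{(l)}f(u_l)\ge0$ satisfies
\[
\|\Delta u_l\|_2^2=\la p_l,u_l\ra\le\|p_l\|_1=\la p_l,\zeta\ra\le\|\Delta u_l\|_2\|\Delta\zeta\|_2\,.
\]
We may thus assume that $u_l\to u$ uniformly and that $p_l$ converges weakly to a measure $p$ on $\operatorname{supp}a$. Fatou's lemma gives $p\ge\lambda_*f(u)$. Passing to the limit in $\la u_l,F\ra=\la p_l,G_{D_l}F\ra$ gives $u=G_{\Omega_*}p$. By Lemma~\ref{L.disc}, $u$ is a translate of $u_*$ on each unit disc of $\Omega_*$, and it vanishes elsewhere. This contradicts $\max u\ge\theta$.
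\end{proof}

%%%%%%%%%%%%%%%%
\section{The Transmission Problem}\label{sec.T}
%%%%%%%%%%%%%%%%

In this section $a\equiv1$, constants may depend on $D$, $H$, $\sigma$, and $\lambda_j$ but not on $\ve$, and
\[
\mathcal S:=\{u\in C^2(\bar D)\cap H_0^2(D):\max u<H\}\,.
\]
We use the following case of the theorem of Li and Vogelius \cite[Theorem~1.1]{LV}, see also \cite{LN}. Let the unit ball of $\R^3$ be divided into layers by at most three ordered graphs with bounded $C^{1,1}$-norms. Let $\mathbf A$ be symmetric and uniformly elliptic, and let $\mathbf A$ and $\mathbf F$ have bounded Lipschitz norms on each layer. Then a weak solution to $\mathrm{div}(\mathbf A\nabla v)=\mathrm{div}\,\mathbf F$ with $|v|\le1$ is bounded in $C^{1,\vartheta}$, for some $\vartheta>0$, on each layer within the ball of radius $1/2$. The bound does not depend on the distances between the graphs.

\subsection{Estimates on the Force}

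\begin{lemma}\label{L.g}
There is $\ve_0>0$ such that the following holds.
\begin{itemize}
\item[(a)] For $\ve\le\ve_0$ and $u\in\mathcal S$, we have $0\le g_\ve(u)\le c\,(1+\ve^4\|\nabla^2u\|_\infty^2)$.
\item[(b)] Let $(u_n)\subset\mathcal S$ be bounded in $C^2(\bar D)$ and converge uniformly to $u$. If $\ve_n\to0$, then $g_{\ve_n}(u_n)\to f(u)$ in $L_2(D)$. If $u\in\mathcal S$ and $\ve\le\ve_0$ is fixed, then $g_\ve(u_n)\to g_\ve(u)$ in $L_2(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use the horizontal variable $x/\ve$, in which $\nabla_\ve$ is the usual gradient. The deflection becomes $\tilde u:=u(\ve\,\cdot)$, and its extension by zero belongs to $C^{1,1}(\R^2)$. Set $\Theta:=1+\ve^2\|\nabla^2u\|_\infty$ and $\varrho:=c_0/\Theta$, where $c_0>0$ is small in terms of $H$ and $d$. By the maximum principle, $0\le\psi_u\le1$. It suffices to show that $|\nabla\psi_u|\le c/\varrho$. This follows from the Li--Vogelius estimate once we check that, near each point and after scaling by $\varrho$, its assumptions hold with uniform constants.

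Consider first a ball of radius $\varrho$ centered at a point of $\Omega(u)$ at distance more than $2\varrho$ from the lateral wall. It does not meet both the ground and the upper face, since these are at least $d$ apart. Over the ball, $\nabla\tilde u$ varies by at most $2c_0$.

If the ball meets the ground, we extend $\psi_u$ by odd reflection. If it also meets the interface, then $H-\tilde u\le2\varrho$ at some point of its horizontal projection. Since $H-\tilde u>0$ on $\R^2$, we have $|\nabla\tilde u|^2\le2\Theta(H-\tilde u)\le4c_0$ at that point. The rescaled interface and its mirror image are thus ordered graphs with bounded $C^{1,1}$-norms.

If the ball does not meet the ground, we rotate the coordinates so that a tangent plane of the plate becomes horizontal. Both rescaled faces are then graphs with bounded $C^{1,1}$-norms, whatever the slope of $\tilde u$. If the ball meets the upper face, we flatten this face by a shear and reflect $\psi_u-1$ oddly. This produces at most three interfaces and piecewise Lipschitz coefficients.

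It remains to consider points near the wall. For small $\ve_0$, we may use arclength $y_1$ and the distance $y_2$ to $\partial(D/\ve)$ as coordinates, with uniform bounds. For $y_2\le10\varrho$, both $\tilde u$ and $\nabla\tilde u$ are $O(c_0)$. Set $y_3:=z+\chi(z)\tilde u$, where $\chi$ is smooth, vanishes near $z=-H$, and equals $1$ for $z\ge-H/2$. The domain becomes $\{y_2>0,\ -H<y_3<d\}$ and the interface becomes $\{y_3=0\}$. The equation reads $\mathrm{div}(\mathbf A\nabla\psi_u)=0$, where $\mathbf A$ has Lipschitz constant $O(\Theta)$ on each layer. Since $\tilde u$ is clamped, $\mathbf A=\sigma_uI$ on $\{y_2=0\}$. The function $v:=\psi_u-\psi_0(y_3)$ vanishes on the boundary and solves
\[
\mathrm{div}(\mathbf A\nabla v)=\mathrm{div}\,\mathbf F\,,\qquad\mathbf F:=(0,0,1)-\mathbf A\nabla\psi_0\,.
\]
Both $\mathbf F$ and the off-diagonal entries of $\mathbf A$ vanish on $\{y_2=0\}$. Odd reflection of $v$ across this plane therefore keeps the coefficients Lipschitz continuous on each layer. Odd reflection across $\{y_3=-H\}$ or $\{y_3=d\}$ only creates a further horizontal interface. This proves (a).

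(b) By (a) and dominated convergence, it suffices to prove convergence at each $x\in D$. The proof of (a) shows that the potentials are uniformly Lipschitz continuous and are locally bounded in $C^{1,\vartheta}$ up to both faces of the plate. Along subsequences, the potentials and the traces of $E$ thus converge locally uniformly. For fixed $\ve$, the limit is $\psi_u$ by uniqueness of the variational solution.

If $\ve_n\to0$, we center the rescaled variable at $x$. The limit is a bounded solution in an infinite slab made of an air layer of thickness $H-u(x)\ge0$ and a dielectric layer of thickness $d$, with boundary values $0$ and $1$. Such a solution is unique: by the inequalities of Caccioppoli and Poincar\'e, the energy of the difference of two solutions on large cylinders either vanishes or grows exponentially with the radius. The limit is therefore piecewise affine in $z$, with $E=(0,0,1)/(\sigma(1-u(x)))$. Inserting this in \eqref{FBb} gives $(1-u(x))^{-2}$.
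\end{proof}

\subsection{A Uniform Bound on Unzipped States}

\begin{proposition}\label{P.apriori}
For small $\ve$, every unzipped state of \eqref{FB} with $\lambda=\lambda_j$ satisfies $\|\Delta^2u\|_{L_\infty(D)}\le c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L.g}~(a), $p:=\lambda_jg_\ve(u)$ is non-negative and bounded. We first bound $u$, borrowing a test function from Schnieders and Sweers \cite{SS}. Let $e$ solve $-\Delta e=1$ in $D$ with $e=0$ on $\partial D$. It is comparable to the distance $d_D$ to $\partial D$. Moreover, $e^2\in H_0^2(D)$ and $\Delta^2(e^2)=2+4|\nabla^2e|^2>0$. Since $u<H$,
\[
\int_Dp\,e^2\,\rd x=\int_Du\,\Delta^2(e^2)\,\rd x\le c\,.
\]
By \cite{DS}, the Green function of a smooth bounded planar domain satisfies
\[
|G(x,y)|\le c\,d_D(x)d_D(y)\min\Big\{1,\frac{d_D(x)d_D(y)}{|x-y|^2}\Big\}\,.
\]
Distinguishing whether or not $d_D(x)\le2d_D(y)$, we see that the right-hand side is at most $c\,d_D(y)^2$. Hence $\|u\|_\infty\le c$.

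The interior and boundary $H^4$-estimates on discs of radius $\varrho\le\varrho_0(D)$ give, by scaling,
\[
\|\nabla^2u\|_\infty\le c\big(\varrho^{-2}\|u\|_\infty+\varrho^2\|p\|_\infty\big)\,.
\]
Choosing $\varrho=\varrho_0(1+\|p\|_\infty)^{-1/4}$, we get $\|\nabla^2u\|_\infty^2\le c(1+\|p\|_\infty)$. Lemma~\ref{L.g}~(a) now yields $\|p\|_\infty\le c+c\,\ve^4\|p\|_\infty$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Let $j$ be even and suppose that there are unzipped states along a sequence $\ve\to0$. By Proposition~\ref{P.apriori}, they are bounded in $H^4(D)$, so a subsequence converges in $C^2(\bar D)$. By Lemma~\ref{L.g}~(b), the limit solves \eqref{P}. It does not exceed $H$, which contradicts Theorem~\ref{Thm1}~(b).

Let $j$ be odd and $V:=\lambda_jf'(u_j)$. The operator $G_D$ is compact from $L_2(D)$ to $Y:=C^2(\bar D)\cap H_0^2(D)$, and $I-G_DV$ is invertible on $Y$ because $u_j$ is stable. The unzipped states are the fixed points in $\mathcal S$ of
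\[
\mathcal F_\ve(u):=u_j+(I-G_DV)^{-1}G_D\big[\lambda_jg_\ve(u)-\lambda_jf(u_j)-V(u-u_j)\big]\,.
\]
For small $\eta$, the closed ball $\mathcal B$ of radius $\eta$ about $u_j$ in $Y$ lies in $\mathcal S$. By Lemma~\ref{L.g}, $\mathcal F_\ve$ is continuous and compact on $\mathcal B$, and
\[
\sup_{u\in\mathcal B}\|\mathcal F_\ve(u)-u_j\|_Y\le c\eta^2+c\sup_{u\in\mathcal B}\|g_\ve(u)-f(u)\|_{L_2(D)}=c\eta^2+o(1)
\]
as $\ve\to0$. For each small $\eta$, Schauder's theorem thus gives a fixed point in $\mathcal B$ once $\ve$ is small enough.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Curved Ground Plates}\label{sec.H}
%%%%%%%%%%%%%%%%

For any bounded domain $D$, the Green function $G$ is the reproducing kernel of $H_0^2(D)$. It is continuous on $\bar D\times\bar D$, and $\|\Delta G(\cdot,y)\|_2^2=G(y,y)>0$ for $y\in D$.

\begin{proof}[Proof of Theorem~\ref{Thm4}]
The implication (i)$\Rightarrow$(ii) is the usual monotone iteration. If $u$ solves \eqref{PH} and $\lambda'<\lambda$, then the iterates of $v\mapsto\lambda'G_D(H+d_0-v)^{-2}$ starting from $0$ increase and stay below $u$. They converge to a solution at $\lambda'$.

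Since \eqref{PH} is solvable for small $\lambda$, it remains to prove the last assertion. Let $x_0,x_1\in D$ satisfy $G(x_0,x_1)=-b<0$, and set $g_1:=G(x_1,x_1)$ and $h:=1+d_0$. We shall create an almost constant load at $x_0$, which lifts the plate away from a small raised electrode at $x_1$.

\smallskip
\noindent\textit{Step~1: A Scalar Equation.}
Fix $\kappa>(b+1)(h+mb)^2$ and consider
\begin{equation}\label{sc}
X=\Lambda\Big(\frac{\kappa}{(h-X)^2}-b\Big)\,,\qquad X\le1\,.
\end{equation}
For $\Lambda\in[1,m]$ there is no solution, as it would satisfy $X\ge-mb$ and hence $\kappa(h+mb)^{-2}\le b+1$. For a sufficiently large $\Lambda_1>m$, the intermediate value theorem gives a solution $X_1\in[-b\Lambda_1,-b\Lambda_1/2]$, and $2\Lambda_1\kappa(h-X_1)^{-3}\le1/4$. For $v\in H_0^2(D)$ with $v(x_1)<h$, set
\[
\mathcal T(v):=\Lambda_1G(\cdot,x_0)+\frac{\Lambda_1\kappa}{g_1(h-v(x_1))^2}\,G(\cdot,x_1)\,.
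\]
This map has a fixed point $\bar u$ with $\bar u(x_1)=X_1<0$, and the norm of $\mathcal T'(\bar u)$ on $H_0^2(D)$ is at most $1/4$. Set $h_0:=\|\bar u\|_\infty+2$.

\smallskip
\noindent\textit{Step~2: The Ground Plate.}
For large $K$, let $E_0$ and $E_1$ be the discs centered at $x_0$ and $x_1$ with areas $K^{-2}$ and $\kappa/(g_1K^4)$, respectively. Choose $H_K\in C^\infty(\bar D)$ with
\[
H_K\ge1\,,\qquad H_K\ge h_0\ \text{ outside }E_1\,,\qquad H_K(x_0)=h_0\,,\qquad H_K(x_1)=1\,,
\]
such that, apart from an exceptional set of measure at most $K^{-5}$,
\[
H_K=K\ \text{ on }E_0\,,\qquad H_K=1\ \text{ on }E_1\,,\qquad H_K=K^5\ \text{ elsewhere}\,.
\]
We consider \eqref{PH} with $H=H_K$ and $\lambda=\Lambda K^4$.

\smallskip
\noindent\textit{Step~3: Non-Existence.}
Suppose that there are solutions $u$ with $\Lambda\in[1,m]$ along a sequence $K\to\infty$. The load $p=\Delta^2u$ satisfies $0\le p\le mK^4/d_0^2$, so $\|u\|_\infty\le cK^4$. Hence the mass of $p$ tends to zero on the exceptional set and outside $E_0\cup E_1$, and it is bounded on $E_1$. Since $u(x_0)<h_0$ and $G(x_0,\cdot)\ge G(x_0,x_0)/2$ on $E_0$, the mass on $E_0$ is bounded as well.

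The solutions are therefore bounded in $H_0^2(D)$. We may assume that they converge uniformly, that $u(x_1)\to X\le1$, and that the values of $\Lambda$ converge to some $\Lambda\in[1,m]$. The masses on $E_0$ and $E_1$ then tend to $\Lambda$ and $\Lambda\kappa/(g_1(h-X)^2)$. Evaluating $u=G_Dp$ at $x_1$, we see that $X$ solves \eqref{sc}, which contradicts Step~1.

\smallskip
\noindent\textit{Step~4: Existence.}
Let $\mathcal B$ be a small closed ball about $\bar u$ in $H_0^2(D)$ on which the norm of $\mathcal T'$ is at most $1/2$. Its elements are equicontinuous and satisfy $v<H_K$ for large $K$. The computation of the masses in Step~3 shows that the maps
\[
\mathcal T_K(v):=\Lambda_1K^4G_D(H_K+d_0-v)^{-2}
\]
converge to $\mathcal T$ uniformly on $\mathcal B$. Their derivatives converge uniformly as well, because the density $2\Lambda_1K^4(H_K+d_0-v)^{-3}$ has mass $O(1/K)$ outside $E_1$ and mass $2\Lambda_1\kappa/(g_1(h-v(x_1))^3)+o(1)$ on $E_1$. For large $K$, the map $\mathcal T_K$ is thus a contraction of $\mathcal B$. Its fixed point solves \eqref{PH} with $\lambda=\Lambda_1K^4$, and it is stable since the derivative of $\mathcal T_K$ there has norm less than one. The assertion follows with $\lambda'=K^4$.
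\end{proof}

%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Proposition~\ref{P.ap}}\label{sec.app}
%%%%%%%%%%%%%%%%

Let $F\in L_2(U)$, $w:=G_\Omega F$, and $R:=G_{\Omega_\rho}-G_\Omega$. The function $RF$ represents the functional
\[
\ell(v):=\la F,v\ra-\la\Delta w,\Delta v\ra
\]
on $H_0^2(\Omega_\rho)$. By \eqref{R}, $\la F,RF\ra$ is the square of the norm of $\ell$. Since $R$ is symmetric, it suffices to show that
\begin{equation}\label{goal}
\sup_{0\ne v\in C_c^\infty(\Omega_\rho)}\frac{\ell(v)^2}{\|\Delta v\|_2^2}=c_*\sum_{q\in\mathcal Q}\rho_q^2\la m_q,F\ra^2+o(|\rho|^2)\|F\|_2^2
\end{equation}
uniformly in $F$. Fix $r_0>0$ such that the discs $B_{2r_0}(q)$ are disjoint and $\Omega$ coincides in each of them with two tangent discs. Near a port $q$ we use coordinates in which $q=0$, the common tangent is $\{x_2=0\}$, and $B^+$ lies above it.

\smallskip
\noindent\textit{Step~1: The Leading Part of $\ell$.}
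A function $v\in C_c^\infty(\Omega_\rho)$ vanishes near the segments $\{\rho_q\le|x_1|\le r_0,\ x_2=0\}$. On the annuli $\mathcal A_s:=B_{2s}(q)\setminus B_s(q)$ with $\rho_q\le s\le r_0/2$, Poincar\'e's inequality on circles therefore gives
\begin{equation}\label{poin}
s^{-2}\|v\|_{L_2(\mathcal A_s)}+s^{-1}\|\nabla v\|_{L_2(\mathcal A_s)}\le c\|\nabla^2v\|_{L_2(\mathcal A_s)}\,.
\end{equation}
It follows that the norm of $x\mapsto v(\rho_qx)/\rho_q$ in $H^2(B_2(0))$ is at most $c\|\Delta v\|_2$. With $\Gamma_q^\pm:=\partial B^\pm\cap B_{\rho_q}(q)$, the embedding and trace theorems yield
\begin{equation}\label{tr}
\sup_{B_{\rho_q}(q)}|v|+\int_{\Gamma_q^\pm}|\nabla v|\,\rd s\le c\rho_q\|\Delta v\|_2\,.
\end{equation}
Since $\ell$ vanishes on $C_c^\infty(\Omega)$, a partition of unity and Green's formula on $B^\pm$ give
\[
\ell(v)=\sum_q\Big[\int_{B_{\rho_q}(q)\setminus\Omega}Fv\,\rd x+\sum_\pm\int_{\Gamma_q^\pm}\big(v\,\partial_\nu\Delta w-\Delta w\,\partial_\nu v\big)\,\rd s\Big]\,,
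\]
where $\nu$ is the outer normal of $B^\pm$. Near $q$ and on each side, the $H^4$-estimate bounds $\Delta w$ in $C^{1/2}$ and the trace of $\partial_\nu\Delta w$ in $L_2$ by $c\|F\|_2$.

Set $J_q(v):=\int_{-\rho_q}^{\rho_q}\partial_2v(x_1,0)\,\rd x_1$. The region between $\partial B^\pm$ and the tangent over $\{|x_1|<\rho_q\}$ has area $O(\rho_q^3)$, and $v$ vanishes near its vertical sides. By the divergence theorem on this region,
\[
\int_{\Gamma_q^\pm}\partial_\nu v\,\rd s=\mp J_q(v)+O(\rho_q^{3/2})\|\Delta v\|_2\,.
\]
Combining these facts with \eqref{tr}, we obtain
\begin{equation}\label{lead}
\ell(v)=\sum_q\la m_q,F\ra J_q(v)+O(|\rho|^{3/2})\|F\|_2\|\Delta v\|_2\,.
\end{equation}

\smallskip
\noindent\textit{Step~2: The Limit Problem.}
Let $\Sigma:=\R^2\setminus\{|x_1|\ge1,\ x_2=0\}$ and
\[
c_*:=\sup\Big\{\Big(\int_{-1}^1\partial_2W(x_1,0)\,\rd x_1\Big)^2:\ W\in C_c^\infty(\Sigma)\,,\ \|\nabla^2W\|_{L_2(\R^2)}=1\Big\}\,.
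\]
This number is positive, and it is finite by the argument leading to \eqref{tr}.

Let $v\in C_c^\infty(\Omega_\rho)$. Among the dyadic annuli between the radii $\rho_q$ and $r_0$, there is one, say $\mathcal A_s$, which carries at most a fraction $c/|\log\rho_q|$ of $\int_{B_{r_0}(q)}|\nabla^2v|^2\,\rd x$. Multiply $v$ by a standard cutoff function which equals $1$ on $B_s(q)$ and is supported in $B_{2s}(q)$. This does not change $J_q(v)$, and the product belongs to $C_c^\infty(\rho_q\Sigma)$. By \eqref{poin} and scaling,
\[
J_q(v)^2\le(c_*+o(1))\,\rho_q^2\int_{B_{r_0}(q)}|\nabla^2v|^2\,\rd x\,.
\]
Together with \eqref{lead} and the Cauchy--Schwarz inequality, this gives the upper bound in \eqref{goal}.

For the lower bound, let $W$ be almost optimal in the definition of $c_*$. As $\rho_q\to0$, the rescaled discs $B^\pm/\rho_q$ increase to the two half-planes. For small $\rho$, the functions $v_q(x):=\rho_qW(x/\rho_q)$ therefore belong to $C_c^\infty(\Omega_\rho)$, and their supports are disjoint. Using $v=\sum_q\rho_q\la m_q,F\ra v_q$ in \eqref{lead} completes the proof of \eqref{goal}. \qed

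%%%%%%%%%%%%%%%%
\end{document}
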